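# A short proof of the infinite-time Lawlor neck pinch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su, Tsai and Wood constructed a Lagrangian mean curvature flow that exists for all time and converges to two intersecting special Lagrangian tori by pinching a Lawlor neck. We prove their theorem using the maximum principle, local Schauder estimates and the heat equation on a flat torus. The proof also shows that the singularity is stable under small Hamiltonian perturbations.

## 1. Introduction

Let $m\ge3$. Let $X_-,X_+$ be flat special Lagrangian subtori of $M=\mathbb C^m/\Gamma$ that meet only at $0$, and put $\rho=\operatorname{dist}_M(\cdot,0)$. We assume the *angle criterion*: in suitable unitary coordinates, the tangent planes at $0$ are
$$\Pi_-=\mathbb R^m,\qquad \Pi_+=\operatorname{diag}(e^{i\phi_1},\dots,e^{i\phi_m})\,\mathbb R^m,\qquad \phi_j>0,\quad \textstyle\sum_j\phi_j=\pi .$$
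Fix a Lawlor neck $L$ asymptotic to $\Pi_-\cup\Pi_+$, and a small ball $B_R$ about $0$.

Section 2 defines the Lagrangian *graph* of a function on a Lagrangian. Section 3 defines the desingularisation $N^\varepsilon$, obtained by gluing $\varepsilon L$ into $X_-\cup X_+$, and an explicit constant $\kappa>0$. Put
$$\varepsilon_*(t)=\big(\tfrac{m-2}{2}\,\kappa t\big)^{-1/(m-2)} .$$

**Theorem.** *There is $\delta_0>0$ such that the following holds for all sufficiently small $\varepsilon_0>0$. Let $u_0\in C^\infty(N^{\varepsilon_0})$ satisfy $\rho^j|\nabla^ju_0|\le\delta_0\varepsilon_0^2$ for $0\le j\le3$. Then the mean curvature flow $N_t$ starting from the graph of $u_0$ exists for all $t\ge0$ and consists of embedded Lagrangians. As $t\to\infty$:*

1. *$N_t\to X_-\cup X_+$ smoothly away from $0$;*
2. *$\varepsilon_*(t)\max|A_{N_t}|\to\max|A_L|$, so the second fundamental form grows like $t^{1/(m-2)}$;*
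3. *$\varepsilon_*(t)^{-1}(N_t\cap B_R)\to L$ locally smoothly.*

**Previous results.** The case $u_0=0$, in which the flow starts from $N^{\varepsilon_0}$, gives the Main Theorem of Su, Tsai and Wood [STW]. Their particular choice of gluing is also covered; see the final remark.

To my knowledge, theirs is the only previous proof. It is a parabolic gluing argument inspired by Brendle and Kapouleas [BK]. It builds exact Lagrangian neighbourhoods by Moser's method and proves three Liouville theorems. It then inverts the linearised operator modulo an approximate kernel on an infinite time interval, and solves a coupled PDE–ODE system by Schauder's fixed point theorem.

Stolarski and Su [SS] use that construction and its Liouville theorems to bound the mean curvature. For circle-invariant surfaces, where the flow reduces to a flow of curves, infinite-time singularities are obtained in [LO] and [LT].

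**What is new.** The proof below needs none of the steps just listed, and it applies to an open set of Hamiltonian perturbations.

The idea is to work on time intervals of a fixed length $T$. On such an interval the maximum principle keeps the potential $u$ of the flow small. To leading order, $u$ solves a linear heat equation on each torus separately, so it becomes nearly constant on each. We change the size of the reference neck so that the two constants agree. A barrier built from $\rho^2$ then shows that $u$ is nearly constant across the neck too. This halves the error, and we repeat.

The moving family $N^{\varepsilon(t)}$ and the law $(\varepsilon^2)'\approx-\kappa\varepsilon^m$ come from [STW], and the gluing is a variant of Joyce's [J]. Iterating an improvement step while readjusting the model is a familiar pattern in regularity theory; compare [AA] and [Sa].

**What is quoted.** We use the following classical facts, and no result of [STW].

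- A Lagrangian with angle $\theta$ has mean curvature $J\nabla\theta$ [HL].
- Lawlor's formula for $L$, stated in Section 3.
- Short-time existence and uniqueness for smooth parabolic equations and for mean curvature flow on closed manifolds.
- The weak maximum principle, and the local Schauder estimates stated in Section 4.

Constants $c,C,C_j>0$ depend only on the fixed geometric data and on any indices shown. **They never depend on the step length $T$.**

## 2. Graphs over a moving Lagrangian

Write $\omega=\langle J\cdot,\cdot\rangle$. Let $p:N\to M$ be a Lagrangian embedding, and regard its tangent vectors as vectors in $\mathbb C^m$. Put $h_VW=-JA(V,W)$, so that $\langle h_UV,W\rangle$ is totally symmetric.

If $u$ is a function with $|h||\nabla u|$ small, the inverse function theorem in each tangent space gives a unique small vector field $V$ with
$$V-\tfrac12h_VV=\nabla u. \tag{1}$$
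The **graph of $u$** is the map $F=p+JV$. This is an explicit form of Weinstein's neighbourhood theorem [W]. Over a flat Lagrangian it is the usual gradient graph.

**Lemma 1.** *Let $p_t$ be Lagrangian embeddings with angle $\theta$ and $\partial_tp=J\nabla\xi$. Let $F_t$ be the graph of $u(t)$ over $p_t$, and assume it is an immersion. Then $F_t$ is Lagrangian, with angle*
$$\theta+\arg\det(I-h_V+i\nabla V).$$
*Its normal velocity is $J$ times the gradient, on $F_t$, of*
$$\Xi=\xi+\partial_tu+\tfrac12\nabla^2\xi(V,V).$$

*Proof.* On space-time, let $\gamma=\langle V,dp\rangle-\frac12\langle JV,dV\rangle$. Expanding $dF=dp+J\,dV$ gives
$$F^*\omega=p^*\omega-d\gamma. \tag{2}$$
For $W$ tangent to $N$, (1) gives
$$\gamma(W)=\langle V-\tfrac12h_VV,W\rangle=du(W).$$
Writing $V=V^j\partial_jp$ shows that the normal part of $\partial_tV$ is $J\nabla_V\nabla\xi$. Hence $\gamma(\partial_t)=-\frac12\nabla^2\xi(V,V)$, and so $\gamma=du-(\Xi-\xi)\,dt$.

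Since $p^*\omega=d\xi\wedge dt$, we obtain $F^*\omega=d\Xi\wedge dt$. This says that $F_t$ is Lagrangian and has the stated normal velocity. The formula for the angle follows from $dF(W)=(I-h_V)W+J\nabla_WV$. ∎

## 3. The glued Lagrangians

### The neck

Lawlor [La] (see also [J, Example 6.11]) showed that there are $a_1,\dots,a_m>0$ with the following property. Set
$$P(s)=\frac{\prod_j(1+a_js^2)-1}{s^2},\qquad \psi_j(s)=\int_{-\infty}^s\frac{a_j\,ds'}{(1+a_js'^2)\sqrt{P(s')}} .$$
Then $\psi_j(\infty)=\phi_j$, and
$$L=\Big\{z\in\mathbb C^m:\ z_j=y_j\sqrt{a_j^{-1}+s^2}\;e^{i\psi_j(s)},\ \ y\in S^{m-1},\ s\in\mathbb R\Big\}$$
is an embedded Lagrangian of constant angle. We normalise this angle to be $0$. Note that $0\notin L$.

With $|\cdot|$ denoting volume, define
$$\ell=\int_{-\infty}^\infty\frac{ds}{2\sqrt P},\qquad q=\frac{|S^{m-1}|}{m\sqrt{a_1\cdots a_m}},\qquad \kappa=\frac q\ell\Big(\frac1{|X_-|}+\frac1{|X_+|}\Big).$$
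Let $G(x)=|x|^{2-m}/((m-2)|S^{m-1}|)$ be the fundamental solution of $-\Delta$ on $\mathbb R^m$. The two ends of $L$ are gradient graphs over $\{x\in\Pi_\pm:|x|\ge R_0\}$, for some $R_0$, of functions
$$f_\pm=\pm qG+O(|x|^{-m}), \tag{3}$$
and this expansion may be differentiated any number of times.

To check this as $s\to-\infty$, put $x=\operatorname{Re}z$. The function $|s|^m\psi_j$ is smooth in $s^{-2}$, with limit $q/|S^{m-1}|$. Apply the implicit function theorem to the equation $\sum y_j^2=1$. It gives $|s|/|x|$ as a smooth function of $(|x|^{-2},x/|x|)$, equal to $1$ at infinity. Therefore
$$\operatorname{Im}z_j=x_j\tan\psi_j=-q\,\partial_jG+O(|x|^{-m-1}).$$
This vector field is a gradient, because the end is Lagrangian and simply connected. For the other end, replace $z_j$ by $e^{-i\phi_j}z_j$ and $\psi_j$ by $\psi_j-\phi_j$, which reverses the sign.

Define $\beta=\int_0^s ds'/(2\sqrt{P(s')})$ on $L$. The parametrisation gives $d\beta=\frac12\langle Jz,dz\rangle$. On the ends this form equals $d(\frac12x\cdot\nabla f_\pm-f_\pm)$. Hence
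$$J\nabla\beta=-\tfrac12z^\perp\ \text{ on }L,\qquad \beta=\pm\tfrac\ell2+\tfrac12x\cdot\nabla f_\pm-f_\pm\ \text{ on the ends}. \tag{4}$$

### The gluing

Take $R$ so small that $B_{3R}$ embeds in $M$ and $X_\pm\cap B_{3R}=\Pi_\pm\cap B_{3R}$. Fix a cutoff function $\chi$ equal to $1$ on $B_R$ and supported in $B_{2R}$.

For small $\varepsilon$, let $N^\varepsilon$ be $\varepsilon L$ with its two ends replaced by the graphs over $X_\pm\setminus B_{\varepsilon R_0}$ of
$$U^\varepsilon_\pm(x)=\chi(x)\,\varepsilon^2f_\pm(x/\varepsilon).$$
This is a closed embedded Lagrangian that equals $\varepsilon L$ in $B_R$. The sphere $\{s=0\}$ cuts it into halves $N^\varepsilon_\pm$. Its angle $\theta^\varepsilon$ vanishes except over the annuli $R\le|x|\le2R$, where it equals $\arg\det(I+i\,\partial^2U_\pm^\varepsilon)$.

Define $\beta^\varepsilon$ on $N^\varepsilon$ to be $\beta(\cdot/\varepsilon)$ in $B_R$, and $\pm\frac\ell2-\partial U^\varepsilon_\pm/\partial(\varepsilon^2)$ on the two graphs. By (4), these definitions agree on the overlap.

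We parametrise all the $N^\varepsilon$ by maps $p$ from one manifold $N$, letting points move normally as $\varepsilon$ varies. Then
$$\frac{\partial p}{\partial(\varepsilon^2)}=-J\nabla\beta^\varepsilon. \tag{5}$$
On the neck this follows from (4). On the graphs it follows from Lemma 1, applied over the fixed tori.

We need two properties of this family.

**Bounded geometry at scale $\rho$.** On $N^\varepsilon$ we have $\rho\ge c\varepsilon$, and the injectivity radius is at least $c\rho$. There is an embedded normal tube of radius $c\varepsilon$, and $|N^\varepsilon\cap B_r|\le Cr^m$. With $g$ the induced metric,
$$|\nabla^k(\varepsilon\partial_\varepsilon)^jS|+\rho\,|\nabla^k(\varepsilon\partial_\varepsilon)^jh|\le C_{jk}\,\rho^{-k}\qquad\text{for }S=g,\ \beta^\varepsilon,\ \varepsilon^{-m}\theta^\varepsilon . \tag{6}$$
Where $\rho\le C\varepsilon$, these facts follow by scaling from a compact piece of $L$. Elsewhere they follow from transversality of the tori and the bounds
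$$|\partial_x^k(\varepsilon\partial_\varepsilon)^jU^\varepsilon_\pm|\le C_{jk}\,\varepsilon^m|x|^{2-m-k}$$
given by (3).

**The limit $\varepsilon\to0$.** Let $\zeta$ be the smooth function on $X_\pm$ that equals $\Delta(\chi G)$ away from $0$. The divergence theorem gives $\int_{X_\pm}\zeta=1$. By (3), smoothly away from $0$,
$$N^\varepsilon_\pm\to X_\pm,\qquad \beta^\varepsilon\to\pm\tfrac\ell2,\qquad \varepsilon^{-m}\theta^\varepsilon\to\pm q\zeta . \tag{7}$$

## 4. The equation on one time step

We use the usual scale-invariant Hölder norms. For a tensor $S$ and a function $u$ on $N^\varepsilon\times I$, where $I$ is a time interval, put
$$[S]_I=\sup|S|+\sup_{0<d\le c\rho(x)}\Big(\frac{\rho(x)}{d}\Big)^{1/2}|S(x,t)-S(x',t')|,$$
$$\|u\|_I=[u]_I+[\rho\nabla u]_I+[\rho^2\nabla^2u]_I .$$
Here $d=\operatorname{dist}(x,x')+|t-t'|^{1/2}$, and tensors are compared by parallel transport. For a function of space alone we write $\|u\|$. Its **imbalance** is
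$$D(u)=\frac1\ell\Big(\operatorname{mean}_{N_+^\varepsilon}u-\operatorname{mean}_{N_-^\varepsilon}u\Big).$$

Let $T\ge3$ and let $\delta$ be small. The data for one step are numbers $\varepsilon,\mu>0$ and a function $u_0\in C^\infty(N^\varepsilon)$ with
$$T\varepsilon^m\le\mu\le\delta\varepsilon^2,\qquad \|u_0\|\le\mu . \tag{8}$$
In particular $\varepsilon^{m-2}\le\delta$. For $0\le t\le2T$ we *prescribe* the size of the reference neck by
$$\varepsilon(t)^2=\varepsilon^2-bt,\qquad b=\kappa\varepsilon^m+D(u_0)/T. \tag{9}$$
Then
$$|b|\le C\mu/T,\qquad |\varepsilon(t)^2/\varepsilon^2-1|\le C\mu/\varepsilon^2\le C\delta. \tag{10}$$
By (5) and (6), the weights $\rho$ and the norms defined by the different $N^{\varepsilon(t)}$ are uniformly equivalent.

By (5), Lemma 1 applies with $\xi=b\beta^{\varepsilon(t)}$. So the graph of $u(t)$ over $N^{\varepsilon(t)}$ moves by mean curvature, up to reparametrisation, provided that
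$$\partial_tu=\Delta u+E+Q[u], \tag{11}$$
where $\Delta$ is the Laplacian of $N^{\varepsilon(t)}$ and
$$E=\theta^{\varepsilon(t)}-b\beta^{\varepsilon(t)},\qquad Q[u]=\arg\det(I-h_V+i\nabla V)-\Delta u-\tfrac12\nabla^2\xi(V,V).$$

Differentiating (1) gives $(I-h_V)\nabla V=\nabla^2u+\frac12(\nabla h)_VV$. Thus $Q[u]$ is a universal smooth function of the small quantity $Z=(\rho^{-1}\nabla u,\nabla^2u)$ and the bounded tensors $\rho h$, $\rho^2\nabla h$, $\rho^2\nabla^2\xi$. It vanishes to second order at $Z=0$, because
$$\arg\det(I-h_V+i\nabla V)=\operatorname{tr}\nabla V+O(|Z|^2)=\Delta u+O(|Z|^2).$$

Since $\rho\ge c\varepsilon$, two things follow as long as $\|u\|_I\le c\varepsilon^2$. First, using (6), (8) and (10),
$$[E]_I\le C\mu/T,\qquad [\rho^2Q[u]]_I\le C\varepsilon^{-2}\|u\|_I^2 . \tag{12}$$
Second, we may write $Q[u]$ as a linear expression in $Z$ with coefficients $O(|Z|)$. Then (11) becomes
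$$(\partial_t-\mathcal L)u=E,\qquad |\mathcal Lw-\Delta w|\le C\varepsilon^{-2}\|u\|_I\,\big(\rho^{-1}|\nabla w|+|\nabla^2w|\big)\ \text{ for all }w. \tag{13}$$
The operator $\mathcal L$ is linear and elliptic, with no zeroth-order term. So the maximum principle applies to it.

Finally, apply the local Schauder estimates [LSU, Theorem IV.10.1] on parabolic cylinders of radius $c\rho$, rescaled to unit size. By (6) the coefficients are uniformly smooth there. For any smooth $w$ this gives
$$\|w\|_{I}\le C\Big([\rho^2(\partial_t-\Delta)w]_I+\sup_{N\times I}|w|+\|w(0)\|\Big),\qquad I=[0,\tau], \tag{14}$$
$$\|w(\tau)\|\le C\Big([\rho^2(\partial_t-\Delta)w]_I+\sup_{N\times I}|w|\Big),\qquad I=[\tau-1,\tau]. \tag{15}$$
These estimates are purely local, since $\sup|w|$ appears on the right. Hence $C$ is independent of $\varepsilon$ and $\tau$.

## 5. One step halves the error

**Proposition 2.** *There is $T\ge3$ such that for every $\eta>0$ there is $\delta>0$ with the following property. For all data satisfying (8), equation (11) has a smooth solution on $[0,2T]$ with $u(0)=u_0$, and:*

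*(a) $\|u\|_{[0,2T]}\le C\mu$, and $|\nabla^ju|\le C_j\mu\rho^{-j}$ for all $j$ when $t\ge1$;*

*(b) $\|u(T)-\mathrm{const}\|\le\mu/2$ for a suitable constant;*

*(c) $|D(u(T))|\le\eta\mu$.*

*In (b) and (c), the norm and the imbalance are those of $N^{\varepsilon(T)}$.*

*Proof.* **Step 1: existence.** A smooth solution exists for a short time. The function $Y(\tau)=\|u\|_{[0,\tau]}$ is continuous, and $Y(0)\le\mu$. As long as $Y\le c\varepsilon^2$, the maximum principle for (13) gives
$$\sup|u|\le\mu+2T\sup|E|\le C\mu .$$
Then (12) and (14) give
$$Y\le C'(\mu+\varepsilon^{-2}Y^2)$$
for a fixed $C'\ge1$. If $\delta$ is small, the value $Y=2C'\mu$ is less than $c\varepsilon^2$ and violates this inequality. So $Y$ never reaches it.

On a cylinder of radius $cr$ about a point where $\rho=r$, rescaled to unit size, $r^{-2}u$ therefore solves a uniformly parabolic equation with uniformly smooth structure. Its $C^{2,1/2}$ norm is $O(\mu/r^2)$, and so are $E$ and all its derivatives. Differentiating the equation and applying the interior Schauder estimates bounds all higher derivatives of $r^{-2}u$ by $O(\mu/r^2)$. Hence the solution continues to time $2T$ and satisfies (a).

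**Step 2: the two tori.** Fix $T$; its value is chosen in Step 4. Suppose that for some $\eta$ no $\delta$ works. Then there is a sequence of data with $\mu/\varepsilon^2\to0$, each violating (b) or (c). Along it $\varepsilon,\mu,b\to0$. We suppress the index of the sequence.

Pass to a subsequence along which $\varepsilon^m/\mu\to\sigma$ and $b/\mu\to b_\infty$. By (a), (7) and Arzelà–Ascoli, we may also assume that $u/\mu$ converges with two space derivatives, locally uniformly on $(X_\pm\setminus\{0\})\times[0,T]$. The limits $v_\pm$ satisfy $|v_\pm|\le C$. By (7), (11) and (12),
$$\partial_tv_\pm=\Delta v_\pm+E_\pm,\qquad E_\pm=\pm\big(\sigma q\zeta-\tfrac12b_\infty\ell\big),\qquad |E_\pm|\le C/T .$$

The puncture is removable. Indeed, $v_\pm$ is bounded, so cutting off a test function in $B_r$ changes the weak form of the equation by $O(r^{m-2})$. Thus Duhamel's formula holds on the whole torus:
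$$v_\pm(t)=e^{t\Delta}v_\pm(0)+\int_0^te^{s\Delta}E_\pm\,ds .$$

Write a bar for the mean over $X_\pm$. Then $\bar v_\pm(t)=\bar v_\pm(0)+t\bar E_\pm$. Since $u/\mu$ is bounded and $|N^{\varepsilon(t)}\cap B_r|\le Cr^m$, we also have
$$\ell\,D(u(t))/\mu\to\bar v_+(t)-\bar v_-(t).$$
The definitions of $\kappa$ and $b$ now give
$$\bar E_+-\bar E_-=\ell(\kappa\sigma-b_\infty)=-\frac{\bar v_+(0)-\bar v_-(0)}{T}.$$
So **the two means agree at time $T$**. Call their common value $v_*$. In particular, (c) holds far along the sequence.

On each torus, $\sup|e^{t\Delta}f-\bar f|\le Ce^{-ct}\sup|f|$ for bounded $f$. Duhamel's formula therefore gives
$$|v_\pm(t)-\bar v_\pm(t)|\le Ce^{-ct}+C/T.$$
It follows that $|v_\pm-v_*|\le C/T$ for $T-2\le t\le T$. Fix $r=\min(R,T^{-1/2})$. Far along the sequence,
$$|u/\mu-v_*|\le C/T\qquad\text{where }\rho\ge r,\quad T-2\le t\le T. \tag{16}$$

**Step 3: the neck.** Where $\rho\le r$, the submanifold $N^{\varepsilon(t)}$ is minimal, so $\Delta\rho^2=2m$. By (5) and (6),
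$$\rho^{-1}|\nabla\rho^2|+|\nabla^2\rho^2|\le C,\qquad |\partial_t\rho^2|\le C|b|.$$
The function $\varphi=2-\rho^2/r^2$ takes values in $[1,2]$ on this region. By (13) and (a), far along the sequence,
$$(\partial_t-\mathcal L)\varphi=\frac{2m+o(1)}{r^2}\ge\frac2{r^2}\ge\frac{\varphi}{r^2}.$$
Consequently, for $K>0$, the barrier
$$\Phi=K\varphi\cdot\Big(\frac1T+e^{-(t-T+2)/r^2}\Big)$$
satisfies $(\partial_t-\mathcal L)\Phi\ge 2K/T$.

Choose $K$ large, independently of $T$. Then $2K/T>|E|/\mu$. Moreover $\Phi\ge|u/\mu-v_*|$ at time $T-2$, by (a), and on $\{\rho=r\}$, by (16).

The maximum principle gives $|u/\mu-v_*|\le\Phi$ on $\{\rho\le r,\ T-2\le t\le T\}$. For $t\ge T-1$, the exponential in $\Phi$ is at most $e^{-T}\le1/T$. Together with (16), this shows that
$$|u-\mu v_*|\le C\mu/T\qquad\text{on all of }N\times[T-1,T].$$

**Step 4: conclusion.** Apply (15) to $w=u-\mu v_*$, using (12) and (a). This gives
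$$\|u(T)-\mu v_*\|\le C''\Big(\frac1T+\frac{\mu}{\varepsilon^2}\Big)\mu ,$$
with $C''$ independent of $T$ and of the sequence. Take $T=\max(3,4C'')$. Then (b) also holds far along the sequence, which is a contradiction. ∎

## 6. Proof of the Theorem

Take $T$ and $\delta$ from Proposition 2, with $\eta=\kappa/8$. By (10), we may decrease $\delta$ so that in every step
$$\tfrac34\le(\varepsilon(t)/\varepsilon)^m\le\tfrac43. \tag{17}$$
By (a), $|V|\le C\delta\varepsilon$. So we may also assume that each graph lies in the normal tube of $N^{\varepsilon(t)}$, and is therefore embedded.

Let $\varepsilon_0$ be so small that $\mu_0:=\delta\varepsilon_0^2>4T\varepsilon_0^m$. This is possible because $m\ge3$. If $\delta_0$ is a small multiple of $\delta$, the hypothesis of the Theorem gives $\|u_0\|\le\mu_0$.

**Existence for all time.** Given $(\varepsilon_k,\mu_k,u_k)$ satisfying (8), apply Proposition 2 and set
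$$\varepsilon_{k+1}=\varepsilon(T),\qquad u_{k+1}=u(T)-\mathrm{const},\qquad \mu_{k+1}=\max\big(\tfrac12\mu_k,\ T\varepsilon_{k+1}^m\big).$$
The constant is the one in (b). Subtracting it changes neither the graph nor the imbalance. By (9) and (c),
$$\varepsilon_{k+1}^2=\varepsilon_k^2-\kappa T\varepsilon_k^m-D(u_k),\qquad |D(u_k)|\le\tfrac\kappa8\mu_{k-1}\le\tfrac\kappa4\mu_k\quad(k\ge1). \tag{18}$$

To verify (8) for the new data, we only need $\mu_{k+1}\le\delta\varepsilon_{k+1}^2$. If $\mu_{k+1}=\mu_k/2$, this follows from (17). Otherwise $\mu_k<2T\varepsilon_{k+1}^m<4T\varepsilon_k^m$. In that case $k\ge1$, and (18) gives $\varepsilon_{k+1}\le\varepsilon_k$. Hence
$$\mu_{k+1}/\varepsilon_{k+1}^2=T\varepsilon_{k+1}^{m-2}\le T\varepsilon_k^{m-2}\le\delta .$$

So the iteration never stops. Step $k$ describes the flow on $[kT,(k+2)T]$, and these descriptions agree on overlaps by uniqueness of mean curvature flow. The flow therefore exists for all time and consists of embedded Lagrangians.

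**The neck size.** By (17), the ratios $\nu_k=\mu_k/\varepsilon_k^m$ satisfy
$$T\le\nu_{k+1}\le\max(\tfrac23\nu_k,T).$$
Thus $\mu_k=T\varepsilon_k^m$ for all large $k$. For such $k$, (18) gives $\varepsilon_{k+1}^2\le\varepsilon_k^2-\frac34\kappa T\varepsilon_k^m$, so $\varepsilon_k\to0$.

It follows that $\mu_k/\varepsilon_k^2\to0$. So (c) eventually holds for every $\eta>0$, which means that $D(u_k)=o(\varepsilon_k^m)$. Now (18) gives
$$\varepsilon_{k+1}^{2-m}-\varepsilon_k^{2-m}\to\tfrac{m-2}2\,\kappa T .$$
Summing over $k$, we find $\varepsilon_k/\varepsilon_*(kT)\to1$.

**Convergence.** For large $t$, choose $k$ with $1\le t-kT\le T+1$. By (a) and (10), $N_t$ is a normal graph $p+JV$ over some $N^\varepsilon$, where
$$\varepsilon/\varepsilon_*(t)\to1,\qquad |\nabla^jV|\le C_j\,T\varepsilon^m\rho^{-1-j}\quad\text{for all }j.$$
Together with (7), this proves assertion 1.

Since $\rho\ge c\varepsilon$, after dilation by $\varepsilon^{-1}$ the displacement and all its derivatives are $O(\varepsilon^{m-2})$, uniformly on $\varepsilon^{-1}N^\varepsilon$. That submanifold equals $L$ in $B_{R/\varepsilon}$, and its second fundamental form is $O(\varepsilon)$ elsewhere. This proves assertions 2 and 3. ∎

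**Remark (the initial data of [STW]).** In [STW] the potential of the neck is cut off at radius $\varepsilon^\tau$, with $0<\tau<\frac12$, instead of at radius $R$. The result is a Lagrangian normal graph $p+JV$ over our $N^\varepsilon$. Here $V$ is supported in the two annuli $\varepsilon^\tau\le\rho\le3R$, and $|\nabla^jV|\le C_j\varepsilon^m\rho^{1-m-j}$.

By (2), the one-form dual to $V-\frac12h_VV$ is closed. Integrating it outwards across the two simply connected annuli gives a potential $u_0$ with
$$\rho^j|\nabla^ju_0|\le C_j\,\varepsilon^{2+(1-\tau)(m-2)}=o(\varepsilon^2).$$
So the Theorem applies to those initial data as well.
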